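\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RW}{\mathcal{H}_{\mathit{RW}}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wrap}{\mathrm{wrap}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\sh}[1]{\langle #1\rangle}

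\title{The growth of Khovanov homology for links in $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rozansky's Khovanov homology of a link in $S^1\times S^2$ grows at most polynomially, with degree at most half the geometric intersection number of the link with the sphere. We show that this degree is attained by closed braids, by links with connected alternating diagrams, by iterated satellites of such knots, and by the closure of any $2n$-strand tangle whose top annular Khovanov group is nonzero and has width at most $n$. We deduce that an annular link satisfies Grigsby's categorified wrapping conjecture exactly when the degree is attained after enough parallel cores are added. The main tool is a nilpotence argument in Bar-Natan's category modulo turnbacks.
\end{abstract}
\maketitle

\section{Introduction}
Call a link $L\subset S^1\times S^2$ \emph{even} if its mod 2 homology class vanishes. Such a link is the closure of an $(n,n)$-tangle $T$, meaning a tangle with $2n$ endpoints on each side. Khovanov \cite{Kho02} assigns to $T$ a complex of bimodules over the arc algebra $H_n$. Rozansky \cite{Roz10} proved that the Hochschild homology of this complex is an invariant $\RW(L)$ of the link, and Willis \cite{Wil21} extended the construction to $\#^rS^1\times S^2$. In contrast with Khovanov homology in $S^3$, this invariant can be infinite-dimensional. It is bounded above and finite-dimensional in each homological degree, so its size is measured by the function
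\begin{align*}
\beta_L(M)=\sum_{i\geq -M}\dim\RW^i(L).
\end{align*}
Throughout, coefficients lie in an arbitrary field $\F$.

Cohen \cite{Coh24} adapted the spectral sequence of Ozsv\'ath and Szab\'o \cite{OS05} to this setting, which suggests using Floer homology to find the topological content of $\RW(L)$. In this paper we relate $\beta_L$ to the \emph{geometric intersection number} $w(L)$, the least number of points in which a link isotopic to $L$ meets $\{\mathrm{pt}\}\times S^2$ transversely. The growth that we find is in general much faster than that of the corresponding Heegaard Floer groups (Corollary \ref{cor:OS}), and it has unbounded degree even among knots which are disjoint from a non-separating torus (Example \ref{ex:whitehead}).

The analogous problem in the solid torus is well known. Hoste and Przytycki \cite{HP95} conjectured that the Kauffman bracket of an annular link $J$ determines its wrapping number $\wrap(J)$, the least number of intersections with a meridional disk, and Ren \cite{Ren26} recently gave a counterexample. Grigsby's \emph{categorified wrapping conjecture} (see \cite{Mar23}) asserts that the annular Khovanov homology $\AKh(J)$ of \cite{APS04} is nonzero in annular grading $\wrap(J)$. It is open, but holds for several large classes of links \cite{DZ,Mar23,XZ}.

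\subsection{Organization and Results}
In Section 2, we fix conventions and recall the results that we use. In Section 3, we estimate the complexes of powers of the full twist and obtain the following. We write $f\asymp g$ if $f/g$ is eventually bounded between two positive constants.

\begin{theorem}\label{thm:upper}
Every even link $L\subset S^1\times S^2$ satisfies $\beta_L(M)=O(M^{w(L)/2})$. If $L$ consists of $2n$ parallel cores $S^1\times\{\mathrm{pt}\}$, then $\beta_L(M)\asymp M^n$.
\end{theorem}

The second statement is the growth rate of $\HH(H_n)$. Much finer descriptions of such groups are conjectured in \cite{Roz10,GOR13}, and polynomial upper bounds of this kind go back to Hogancamp \cite{Hog19}. We say that $L$ is \emph{sharp} if $\beta_L(M)\asymp M^{w(L)/2}$, so that $w(L)$ can be read off from the Betti numbers of $\RW(L)$.

In Section 4, we study Bar-Natan's homotopy category modulo the flat tangles which have a turnback. Let $V(T)$ be the annular Khovanov homology of the closure of an $m$-strand tangle $T$ in annular grading $m$. Our main algebraic result is the following.

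\begin{theorem}\label{thm:generation}
Let $m\geq2$. If $V(T)$ is nonzero and has homological width at most $(m+1)/2$, then the identity tangle lies in the thick subcategory generated by the complex of $T$ and the flat tangles with turnbacks.
\end{theorem}

In Section 5, we use this to prove our main theorem.

\begin{theorem}\label{thm:main}
An even link $L\subset S^1\times S^2$ is sharp in each of the following cases.
\begin{enumerate}
\item $L$ is the closure of an $(n,n)$-tangle $T$ such that $V(T)$ is nonzero and has width at most $n$. In this case $w(L)=2n$.
\item $L$ can be oriented so that all of its intersections with $\{\mathrm{pt}\}\times S^2$ have the same sign. This includes all closed braids.
\item $L$ has a connected alternating annular diagram.
\item $L$ is a satellite of a sharp knot $K$ with $w(K)>0$, and the pattern is the closure of a string link or of a tangle as in Theorem \ref{thm:generation}.
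\end{enumerate}
\end{theorem}

Adding parallel strands to $T$ does not change $V(T)$, so it eventually makes the width hypothesis automatic. For an annular link $J\subset S^1\times D^2\subset S^1\times S^2$, let $J_a$ be the union of $J$ and $a$ parallel cores lying outside $S^1\times D^2$. We always take $a\equiv\wrap(J)\pmod 2$.

\begin{theorem}\label{thm:wrap}
For every annular link $J$, the following are equivalent.
\begin{enumerate}
\item $\AKh(J;\F)$ is nonzero in annular grading $\wrap(J)$.
\item $J_a$ is sharp for all sufficiently large $a$.
\item $J_a$ is sharp for some $a>\wrap(J)/2$.
\end{enumerate}
\end{theorem}

In particular, the spectral sequences from annular Khovanov homology to Floer homology give sharp links with arbitrarily large $w$ (Corollary \ref{cor:floer}). We do not prove that every even link is sharp. By Theorem \ref{thm:wrap}, that statement would imply Grigsby's conjecture, which we also leave open.

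\section{Background}
\subsection{Bar-Natan's category}
Let $\K_m$ be the bounded homotopy category of Bar-Natan's graded category of flat tangles with $m$ left and $m$ right endpoints and dotted cobordisms, where two dots on one sheet give zero \cite{BN05}. Concatenation defines a product $XY$ which is exact in each variable. Its unit is the identity tangle $\one$, and $e_i$ denotes the usual cap-cup tangle.

We write $h$ and $q$ for the homological and quantum gradings, and also for the corresponding shifts. We record bidegrees in the coordinates $(h,\ell)$, where
\begin{align*}
\ell=q-h,
\end{align*}
and write $X\sh{v}$ for the shift of $X$ by a vector $v$ in these coordinates. Thus $h^iq^jX=X\sh{i,j-i}$. The suspension functor is $h^{-1}=\sh{-1,1}$.

The complex $\br{T}$ of a diagram is obtained by replacing each crossing with the saddle map $T_0\to hq\,T_1$ between its resolutions. We make no further shift. For a positive braid generator, $\br{\sigma_i}=(\one\to hq\,e_i)$. We use the following standard facts \cite{BN05,BN07}.
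\begin{enumerate}
\item[(B1)] A circle may be replaced by $q\oplus q^{-1}$.
\item[(B2)] Adding a kink shifts $\br{T}$ by $q^{-1}$ if its 0-resolution splits off a circle, and by $hq^2$ if its 1-resolution does. Adding two crossings by a Reidemeister II move shifts by $hq$. Reidemeister III moves cause no shift.
\item[(B3)] If $a,b$ are circle-free and there is a nonzero morphism $q^ia\to q^jb$, then $i\leq j\leq i+2m$. If $i=j$, then $a=b$ and the morphism is a multiple of the identity.
\item[(B4)] Let $G(X)$ be the Khovanov homology of the planar closure of $X\in\K_m$, shifted by $q^m$. Then $\Hom_{\K_m}(X,\one\sh{v})$ is dual to the part of $G(X)$ in bidegree $v$.
\end{enumerate}
By (B1), we may regard every complex as a sum of shifted circle-free flat tangles, which we call its \emph{terms}. By Gaussian elimination and (B3), it is equivalent to a \emph{minimal} complex, in which each nonzero entry of the differential raises $q$ by at least 1.

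We say that $X$ is \emph{built from} $X_1,\dots,X_r$ if it is an iterated extension of these objects, with no additional shifts. Every complex is built from its terms. Conversely, a complex built from $X_1,\dots,X_r$ is equivalent to one whose terms are those of the $X_i$. A \emph{thick} subcategory is a full subcategory closed under isomorphisms, both shifts, cones and direct summands.

The \emph{through-degree} of a flat tangle is the number of its arcs which join left to right. Let $\I_m\subset\K_m$ be the thick subcategory generated by the flat tangles of through-degree less than $m$. It is a two-sided ideal, and it contains every circle-free flat tangle other than $\one$.

\subsection{The top annular group}
By (B3), there is an additive functor which sends $\one$ to $\F$, and which kills all other circle-free flat tangles and all morphisms that raise $q$. Let $V(X)$ be the homology of the image of $X$ under this functor, and put $V(T)=V(\br{T})$. The identity terms of a minimal complex form a basis for $V(X)$. In particular, $V(X)=0$ implies that $X\in\I_m$.

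The group $V(T)$ is the sutured Khovanov homology of Grigsby and Wehrli \cite{GW10}. Up to a shift, it is the summand in annular grading $m$ of the annular Khovanov homology of the closure of $T$. If $V(X)\neq0$, its \emph{width} is
\begin{align*}
W=1+\max\delta-\min\delta,\qquad \delta=h-\tfrac{q}{2}=\tfrac{h-\ell}{2},
\end{align*}
where the extrema are taken over the support of $V(X)$.

\subsection{Rozansky--Willis homology}
For $X\in\K_{2n}$, let $\HH(X)$ be the Hochschild homology of the associated complex of $H_n$-bimodules, with Hochschild degree counted negatively. This functor takes exact triangles to long exact sequences. If $L$ is the closure of $T$ in $S^1\times S^2$, then $\RW(L)=\HH(\br{T})$ is an isotopy invariant up to an overall shift \cite{Roz10,Wil21}. Such a shift has no effect on the growth of $\beta_L$.

Let $\Phi_m$ be the positive full twist on $m$ strands. For an $(n,n)$-tangle $T$, let $\mathbb{L}_N$ be the planar closure of $T\Phi_{2n}^N$, and define
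\begin{align*}
K_N(T)=H^*(\br{\mathbb{L}_N})\sh{-2n^2N,-2nN}.
\end{align*}

\begin{theorem}[Rozansky \cite{Roz10}; see also \cite{Wil21}]\label{thm:stable}
There is a constant $C$, depending on $T$, such that for every $N\geq0$ the bigraded spaces $K_N(T)$ and $\HH(\br{T})$ are isomorphic in homological degrees $h\geq C-2N$.
\end{theorem}

\subsection{Link splitting}
\begin{theorem}[Batson--Seed \cite{BS15}]\label{thm:BS}
Let $D$ be a diagram of a link in $S^3$ which is the union of two sublinks, and let $D_1,D_2$ be the corresponding subdiagrams. In each $\ell$-degree, the dimension of $H^*(\br{D})$ is at least that of $H^*(\br{D_1})\otimes H^*(\br{D_2})$.
\end{theorem}

This comes from the link-splitting spectral sequence with weights $0$ and $1$ on the two sublinks. In \cite{BS15} the $\ell$-grading is shifted by twice the linking number. That shift is absent here because the $\ell$-grading on $\br{D}$ differs from the usual one by the writhe of $D$.

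\section{Full Twists and Polynomial Growth}
For $0\leq k\leq m$ with $k\equiv m\pmod2$, put
\begin{align*}
v_{m,k}=\left(\tfrac{m^2-k^2}{2},\,m-k\right),
\end{align*}
and let $\Pi_m$ be the convex hull of these points in the $(h,\ell)$-plane. Note that $v_{m,m}=0$ and $v_{m,k}+v_{k,j}=v_{m,j}$.

A circle-free flat tangle $a$ of through-degree $k$ factors as $a=a'a''$ with $k$ points in the middle. We have
\begin{align}\label{eq:slide}
\br{\Phi_m}\,a'\simeq a'\,\br{\Phi_k}\sh{v_{m,k}}.
\end{align}
Indeed, pulling one turnback through $\Phi_m$ removes two kinks of the second type in (B2) and uses $2m-4$ Reidemeister II moves. The resulting shift is $h^{2m-2}q^{2m}=\sh{v_{m,m-2}}$, and we iterate. The next lemma is a quantitative form of Rozansky's analysis of twists \cite{Roz10,Roz14}.

\begin{lemma}\label{lem:twist}
There is a constant $C_m$ such that, for all $N\geq0$, the complex $\br{\Phi_m}^N$ is equivalent to one with at most $C_m(N+1)^{\lfloor m/2\rfloor}$ terms, all of whose bidegrees lie within distance $C_m$ of $N\Pi_m$.
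\end{lemma}
\begin{proof}
This is trivial for $m\leq1$, and we use induction on $m$. Since $\Phi_m$ is a positive braid, its all-zero resolution is $\one$, and the other resolutions form a subcomplex $B$ whose terms have through-degree at most $m-2$. This gives an exact triangle
\begin{align}\label{eq:pi}
B\longrightarrow\br{\Phi_m}\stackrel{\pi}{\longrightarrow}\one.
\end{align}
Multiplying by powers of $\br{\Phi_m}$, we see that $\br{\Phi_m}^N$ is built from $\one$ and the complexes $\br{\Phi_m}^jB$ for $0\leq j<N$. By \eqref{eq:slide}, each of these is built from a fixed number of fixed shifts of complexes
\begin{align*}
a'\,\br{\Phi_k}^j\,a''\sh{jv_{m,k}},\qquad k\leq m-2.
\end{align*}
By induction, such a complex has a model with $O((N+1)^{\lfloor m/2\rfloor-1})$ terms, all within bounded distance of $j(v_{m,k}+\Pi_k)$. This set lies in $j\Pi_m\subseteq N\Pi_m$. Summing over $j$ completes the induction.
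\end{proof}

\begin{corollary}\label{cor:support}
For an $(n,n)$-tangle $T$ there is a constant $C$, independent of $N$, such that $\dim K_N(T)\leq C(N+1)^n$ and $K_N(T)$ is supported in the region
\begin{align*}
n\ell-C\leq h\leq\ell+C.
\end{align*}
\end{corollary}
\begin{proof}
Multiplying a term by $\br{T}$ and closing it produces boundedly many generators, with bounded shifts. The polygon $\Pi_{2n}-v_{2n,0}$ is the convex hull of the points $(-2j^2,-2j)$ for $0\leq j\leq n$, and each of these satisfies $n\ell\leq h\leq\ell$.
\end{proof}

\begin{proposition}\label{prop:super}
If $L=L_1\cup L_2$ is a union of even sublinks, then there is a constant $C$ such that
\begin{align*}
\beta_L(CM)\geq\beta_{L_1}(M)\,\beta_{L_2}(M)\qquad\text{for all }M\geq1.
\end{align*}
\end{proposition}
\begin{proof}
Let $T=T_1\cup T_2$ be an $(n,n)$-tangle presenting $L$, where $T_i$ is an $(n_i,n_i)$-tangle presenting $L_i$. Deleting strands from a full twist leaves a full twist, and the $\ell$-shift $-2nN$ is additive in $n$. By Theorem \ref{thm:BS}, therefore, $K_N(T)$ is at least as large as $K_N(T_1)\otimes K_N(T_2)$ in each $\ell$-degree.

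Let $C_0$ be a constant as in Corollary \ref{cor:support} for all three tangles. Fix $M$, and take $N$ large compared with $M$. By Theorem \ref{thm:stable}, the part of $K_N(T_i)$ with $h\geq-M$ has dimension $\beta_{L_i}(M)$, and it lies in $\ell\geq-M-C_0$. Hence the part of $K_N(T)$ with $\ell\geq-2M-2C_0$ has dimension at least $\beta_{L_1}(M)\beta_{L_2}(M)$. This part lies in $h\geq-n(2M+2C_0)-C_0$, where $K_N(T)$ agrees with $\RW(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Present $L$ by an $(n,n)$-tangle with $2n=w(L)$. Applying Theorem \ref{thm:stable} and Corollary \ref{cor:support} with $N=\lceil(M+C)/2\rceil$ gives $\beta_L(M)=O(M^n)$.

The invariant of two parallel cores is the Hochschild homology of $H_1=\F[x]/(x^2)$, which is nonzero in every degree $h\leq0$. The lower bound for $2n$ cores follows from Proposition \ref{prop:super} by induction on $n$.
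\end{proof}

\section{Tangles Modulo Turnbacks}
Let $\Q_m=\K_m/\I_m$ be the Verdier quotient. Since $\I_m$ is an ideal, the product descends to $\Q_m$. There, every complex is built from its identity terms.

\begin{definition}
A complex $X\in\K_m$ is \emph{generating} if $\one$ lies in the thick subcategory generated by $X$ and $\I_m$. Equivalently, $\one$ lies in the thick subcategory of $\Q_m$ generated by $X$. A tangle $T$ is generating if $\br{T}$ is.
\end{definition}

\subsection{Endomorphisms of the identity}
We need two vanishing results for maps between shifts of $\one$ in $\Q_m$. The first comes from a property of positive braids.

\begin{lemma}\label{lem:positive}
If $\gamma$ is a positive braid word on $m$ strands, then $G(\br{\gamma})$ vanishes for $\ell<0$ and for $\ell=1$.
\end{lemma}
\begin{proof}
We use induction on $m$ and on the length of $\gamma$. The case $m=1$ is immediate.

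Suppose that $\gamma$ is a reduced word for its permutation. After applying braid relations, we may assume that $\sigma_{m-1}$ occurs at most once. Let $\gamma'$ be the word on $m-1$ strands obtained by omitting it. If $\sigma_{m-1}$ occurs once, then $G(\br{\gamma})\cong G(\br{\gamma'})$ by (B2). If it does not occur, then $G(\br{\gamma})\cong G(\br{\gamma'})\oplus q^2G(\br{\gamma'})$. In both cases the claim follows by induction.

If $\gamma$ is not reduced, then Tits's solution of the word problem shows that braid relations turn it into a word $\gamma_1\sigma_i^2\gamma_2$. Since $\br{\sigma_i}e_i\simeq hq^2e_i$, the complex $\br{\gamma}$ is built from
\begin{align*}
\br{\gamma_1\sigma_i\gamma_2}\qquad\text{and}\qquad Z=\br{\gamma_1}\,e_i\sh{2,1}\,\br{\gamma_2}.
\end{align*}
The first is covered by induction. For a circle-free flat tangle $a$, the product $\br{\sigma_j}a$ has terms $a$ and $e_ja\sh{1,0}$ if $e_ja$ is circle-free, and is equivalent to $a\sh{1,1}$ otherwise. The same holds for multiplication on the right. Hence $Z$ is built from circle-free flat tangles other than $\one$, placed in degrees $\ell\geq1$. The planar closure of such a tangle has at most $m-1$ circles, so $G(Z)$ is supported in $\ell\geq2$.
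\end{proof}

Define a linear function on bidegrees by
\begin{align*}
\mu(h,\ell)=\tfrac m2\,\ell-h.
\end{align*}

\begin{proposition}\label{prop:vanish}
There is a constant $A_m$ such that $\Hom_{\Q_m}(\one,\one\sh{h,\ell})=0$ whenever $\ell=1$ or $\mu(h,\ell)>A_m$.
\end{proposition}
\begin{proof}
The powers $\pi^N:\br{\Phi_m}^N\to\one$ of the map in \eqref{eq:pi} are isomorphisms in $\Q_m$. We first show that every morphism $\one\to Y$ in $\Q_m$ has the form $g\circ(\pi^N)^{-1}$ for some morphism $g:\br{\Phi_m}^N\to Y$ in $\K_m$.

The complex $\br{\Phi_k}$ is invertible, and by (B2) its inverse is supported in $h\leq0$. If $a$ has through-degree $k<m$, then \eqref{eq:slide} gives
\begin{align*}
\br{\Phi_m}^{-N}a\simeq a'\,\br{\Phi_k}^{-N}a''\sh{-Nv_{m,k}},
\end{align*}
which is supported in $h\leq-2N$. It follows that
\begin{align*}
\Hom_{\K_m}(\br{\Phi_m}^N,Z)\cong\Hom_{\K_m}(\one,\br{\Phi_m}^{-N}Z)=0\qquad\text{for }N\gg0
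\end{align*}
when $Z$ is any shift of $a$. Passing to cones and summands, the same holds for every $Z\in\I_m$. Now a morphism $\one\to Y$ in $\Q_m$ can be written as $s^{-1}f$, where $f:\one\to Y'$ and $s:Y\to Y'$ are morphisms in $\K_m$ and the cone of $s$ lies in $\I_m$. For large $N$, the composite of $f\circ\pi^N$ with the map to this cone vanishes. Thus $f\circ\pi^N=s\circ g$ for some $g$, as claimed.

Consequently, if $\Hom_{\Q_m}(\one,\one\sh{h,\ell})\neq0$, then $\Hom_{\K_m}(\br{\Phi_m}^N,\one\sh{h,\ell})\neq0$ for some $N$. By (B4) and Lemma \ref{lem:positive}, we have $\ell\neq1$. By (B3) and Lemma \ref{lem:twist}, the distance from $(h,\ell)$ to $N\Pi_m$ is bounded in terms of $m$. Finally, $\mu\leq0$ on $N\Pi_m$, because $\mu(v_{m,k})=-k(m-k)/2$.
\end{proof}

\begin{remark}
The complexes $\br{\Phi_m}^{-N}$ converge to the Cooper--Krushkal projector \cite{Roz14}, whose endomorphism ring is studied in \cite{Hog19}. The vanishing for $\ell=1$ corresponds to a low-degree computation made there.
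\end{remark}

\subsection{The nilpotence argument}
The use of a vanishing line to prove that a map is nilpotent, and hence that an object generates, is borrowed from stable homotopy theory \cite{HS98}. The proof below applies to any complex in $\K_m$.

\begin{proof}[Proof of Theorem \ref{thm:generation}]
Let $X$ be a minimal complex equivalent to $\br{T}$, and let $W\leq(m+1)/2$ be the width of $V(X)$. Order the terms of $X$ first by $\ell$ and then by $h$, breaking ties arbitrarily. A nonzero entry of the differential raises $h$ by 1 and does not lower $\ell$. Therefore every final segment for this order is a subcomplex.

Since $V(X)\neq0$, there is a first identity term, and after shifting $X$ we may assume that it has bidegree $(0,0)$. Let $X_1$ be the final segment which begins with this term, and let $X_2$ be the final segment which follows it. The inclusion $X_1\to X$ is an isomorphism in $\Q_m$, and there is an exact triangle
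\begin{align}\label{eq:attach}
X_1\longrightarrow\one\stackrel{\varepsilon}{\longrightarrow}Y,\qquad Y=X_2\sh{-1,1}.
\end{align}
We claim that the $r$-fold product $\varepsilon^r:\one\to Y^r$ vanishes in $\Q_m$ for large $r$.

All terms of $Y$ have $\ell\geq1$. Let $Y'\subseteq Y$ be the subcomplex of terms with $\ell\geq2$. In $\Q_m$, the quotient $Y/Y'$ is built from shifts of $\one$ with $\ell=1$, so $\Hom_{\Q_m}(\one,Y/Y')=0$ by Proposition \ref{prop:vanish}. Hence $\varepsilon$ factors through $Y'$, and $\varepsilon^r$ factors through $(Y')^r$.

An identity term of $Y'$ has bidegree $(h-1,\ell+1)$, where $(h,\ell)$ is the bidegree of an identity term of $X$ and $\ell\geq1$. The definition of width gives $h-\ell\leq2W-2$. Since $m\geq2$,
\begin{align*}
\mu(h-1,\ell+1)=\left(\tfrac m2-1\right)\ell+\tfrac m2+1-(h-\ell)\geq m+2-2W\geq1.
\end{align*}
Thus $(Y')^r$ is built in $\Q_m$ from objects $\one\sh{v}$ with $\mu(v)\geq r$. For $r>A_m$, Proposition \ref{prop:vanish} gives $\Hom_{\Q_m}(\one,(Y')^r)=0$, which proves the claim.

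The map $\varepsilon^r$ is the composite of the maps $Y^j\to Y^{j+1}$, for $0\leq j<r$, obtained by multiplying $\varepsilon$ by $Y^j$. By \eqref{eq:attach}, their cones are shifts of the objects $X_1Y^j$. Each $Y^j$ is built in $\Q_m$ from shifts of $\one$, so $X_1Y^j$ is built from shifts of $X_1\cong X$. By the octahedral axiom, the cone of $\varepsilon^r$ lies in the thick subcategory of $\Q_m$ generated by $X$. As $\varepsilon^r=0$, this cone has $h^{-1}\one$ as a direct summand.
\end{proof}

\subsection{String links and alternating tangles}
A \emph{string link} is a tangle all of whose components are arcs joining left to right. For these, no hypothesis on the width is needed.

\begin{proposition}\label{prop:string}
Every string link is generating.
\end{proposition}
\begin{proof}
Let $\overline{T}$ be the left-right reflection of $T$. Doubling the part of $T$ to the left of a moving vertical plane gives a movie from $\one$ to $T\overline{T}$ consisting of births, saddles and Reidemeister II moves. The surface swept out is homeomorphic to $T\times I$, so it is a ribbon concordance of tangles. Let $k$ be its number of births, which is also its number of saddles.

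We now apply the argument of Levine and Zemke \cite{LZ19}, using functoriality up to sign for tangle cobordisms \cite{BN05}. The concordance followed by its reverse is isotopic to a surface obtained from the identity cobordism and $k$ split unknotted spheres by attaching $k$ tubes. The incidence graph of the tubes is a forest with exactly one identity sheet in each tree. Cutting the tubes gives a signed sum over the ways of placing a dot at one end of each tube. Exactly one choice puts a dot on every sphere, and the other choices contribute zero. The composite therefore induces plus or minus the identity of $\one$.

It follows that $\one$ is a summand of $\br{T}\br{\overline{T}}$. In $\Q_m$, this product is built from shifts of $\br{T}$.
\end{proof}

The next proof adapts the spanning tree model of \cite{CK09,Weh08}. The nonvanishing of top annular groups of alternating links is also proved in \cite{DZ}.

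\begin{proposition}\label{prop:alt}
Let $T$ be an $m$-strand tangle diagram, with $m>0$, whose annular closure $D$ is a connected diagram.
\begin{enumerate}
\item If $D$ becomes alternating after $c$ crossing changes, then $V(T)$ is zero or has width at most $c+1$.
\item If $D$ is alternating, and every arc which joins the two boundary circles of the annulus and avoids the crossings meets $D$ at least $m$ times, then $V(T)$ is nonzero and has width $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a tangle diagram \emph{anchored} if every connected component of its projection meets the boundary, as is the case for $T$. We claim that the complex of an anchored diagram has a model with one term for each circle-free resolution $s$. This term is the flat tangle $T_s$, in a bidegree with $h-\ell=|s|$, where $|s|$ is the number of 1-resolutions.

We use induction on the number of crossings. If both resolutions of some crossing are anchored, apply the exact triangle for that crossing. Otherwise, every crossing has a resolution which splits off a closed piece. Choose such a piece with the fewest crossings. A crossing inside it would split off a smaller piece, so it is a simple loop. Since the diagram is anchored, the loop bounds an empty disk, and so forms a kink. Removing the kink gives a bijection of circle-free resolutions, and (B2) gives the asserted value of $h-\ell$. This proves the claim.

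Thus $V(T)$ is the homology of a complex generated by the resolutions $s$ with $T_s=\one$. Choose a checkerboard coloring of $D$, and say that a crossing has type I if its 0-resolution joins the black quadrants, and type II otherwise. In a connected alternating diagram all crossings have the same type, so in (1) we may assume that at most $c$ crossings have type II. If $T_s=\one$, the Euler characteristic of the black region shows that the number $b$ of crossings at which $s$ joins the black quadrants does not depend on $s$. If $b_{\mathrm{II}}(s)$ of these have type II, then
\begin{align*}
|s|=\#\{\text{crossings of type I}\}-b+2b_{\mathrm{II}}(s).
\end{align*}
Since $0\leq b_{\mathrm{II}}(s)\leq c$, this proves (1).

In (2), all generators have the same value of $h-\ell$, so the differential vanishes. It remains to find one resolution with $T_s=\one$. By planar duality and Menger's theorem, the projection of $T$ contains $m$ edge-disjoint paths from the left endpoints to the right endpoints. Orient these from left to right. The remaining edges form a union of cycles, which we orient as well. Each crossing now has two incoming and two outgoing edges, so it has a planar resolution compatible with the orientations. The resulting flat tangle has $m$ through-arcs, and possibly some circles. As long as circles remain, the anchoring of $T$ provides a crossing between a circle and a different component. Changing its resolution removes a circle and preserves the through-arcs. We eventually reach $\one$.
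\end{proof}

\section{Sharp Links}
\subsection{Proof of the main theorem}
For a graded vector space $E$ which is bounded above and finite-dimensional in each degree, put $\beta_E(M)=\sum_{i\geq-M}\dim E^i$.

\begin{lemma}\label{lem:transfer}
Let $F$ be a functor from $\K_m$ to such spaces which commutes with shifts and takes exact triangles to long exact sequences. Let $d\geq1$. Suppose that $\beta_{F(a)}(M)=O(M^{d-1})$ for each flat tangle $a$ of through-degree less than $m$, and that $\beta_{F(\one)}(M)\asymp M^d$. Then $\beta_{F(X)}(M)\asymp M^d$ for every generating complex $X$, and $\beta_{F(Z)}(M)=O(M^{d-1})$ for every $Z\in\I_m$.
\end{lemma}
\begin{proof}
The function $\beta_{F(-)}$ is subadditive in exact triangles and does not increase on passing to a summand. This gives both upper bounds. It also shows that the objects $Z$ which satisfy
\begin{align*}
\beta_{F(Z)}(M)\leq C\beta_{F(X)}(M+C)+CM^{d-1}\qquad(M\geq1)
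\end{align*}
for some constant $C$ form a thick subcategory. This subcategory contains $X$ and $\I_m$, so it contains $\one$. The lower bound follows.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $n\geq1$. The closure $L$ of a generating $(n,n)$-tangle is sharp, and $w(L)=2n$. If instead $\br{T}\in\I_{2n}$, then the closure $L$ of $T$ has $\beta_L(M)=O(M^{n-1})$.
\end{corollary}
\begin{proof}
The closure of a flat tangle with a turnback consists of at most $2n-2$ cores and some trivial circles. By Theorem \ref{thm:upper}, Lemma \ref{lem:transfer} applies with $F=\HH$ and $d=n$. For a generating tangle we obtain $\beta_L(M)\asymp M^n$, and Theorem \ref{thm:upper} then forces $w(L)=2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A link with $w(L)=0$ is sharp, since $\RW(L)$ is then an ordinary Khovanov homology group, which is finite-dimensional and nonzero. We may therefore assume that $w(L)>0$.

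Case (1) follows from Theorem \ref{thm:generation} and Corollary \ref{cor:sharp}.

In case (2), suppose that $L$ meets the sphere in $2n$ points, all of the same sign. The components which meet the sphere form the closure $L_1$ of a string link, so $\beta_{L_1}(M)\asymp M^n$ by Proposition \ref{prop:string} and Corollary \ref{cor:sharp}. The remaining components form a link with $w=0$. Proposition \ref{prop:super} and Theorem \ref{thm:upper} give $\beta_L(M)\asymp M^n$ and $w(L)=2n$.

In case (3), cut the annulus along an arc which avoids the crossings and meets the diagram as few times as possible. By Proposition \ref{prop:alt}(2), the resulting tangle satisfies the hypothesis of case (1).

In case (4), let $w(K)=2n$, and let the pattern be the closure of an $m$-strand tangle $P$. This tangle is generating, by Theorem \ref{thm:generation} or Proposition \ref{prop:string}. Take a diagram of $m$ parallel copies of $K$, with the framing used for the satellite, and remove a small box crossed once by each copy. Let $F(X)$ be the Hochschild homology of the complex obtained by placing $X\in\K_m$ in this box. If $X$ is a flat tangle with a turnback, the resulting link has $w\leq2n(m-2)$, so $\beta_{F(X)}(M)=O(M^{nm-1})$. If $X=\one$, it has $w\leq2nm$ and is a union of $m$ knots isotopic to $K$. Hence $\beta_{F(\one)}(M)\asymp M^{nm}$ by Theorem \ref{thm:upper} and Proposition \ref{prop:super}. Lemma \ref{lem:transfer} now gives $\beta_L(M)\asymp M^{nm}$. Since $w(L)\leq2nm$, the link $L$ is sharp and $w(L)=2nm$.
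\end{proof}

\begin{example}\label{ex:whitehead}
Let $W_1\subset S^1\times S^2$ be a Whitehead double of the core, and let $W_{j+1}$ be a Whitehead double of $W_j$. The two-strand clasp has $V\neq0$ of width 1, so Theorem \ref{thm:main} gives
\begin{align*}
\beta_{W_j}(M)\asymp M^{2^{j-1}}.
\end{align*}
On the other hand, tubing the sphere along an arc of $W_1$ produces a non-separating torus which is disjoint from every $W_j$. The growth is therefore not controlled by the Thurston norm of the complement.
\end{example}

\begin{example}
The width hypothesis cannot be dropped from the nilpotence argument. Consider the complex
\begin{align*}
X=\left(\one\longrightarrow hq\,e_1\longrightarrow h^2q^3e_1\longrightarrow h^3q^4\one\right)\in\K_2
\end{align*}
from \cite{Hog19}, whose maps are a saddle, the difference of the dots on the two arcs, and a saddle. The group $V(X)$ has width 2. The associated complex of $H_1$-bimodules is acyclic, so $\HH(X)=0$, and $X$ is not generating by Lemma \ref{lem:transfer}.
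\end{example}

\subsection{The categorified wrapping conjecture}
\begin{proof}[Proof of Theorem \ref{thm:wrap}]
Put $m=\wrap(J)$. We first check that $w(J_a)=m+a$ when $a>m/2$. Clearly $w(J_a)\leq m+a$. Let $S$ be a sphere isotopic to $\{\mathrm{pt}\}\times S^2$ which realizes $w(J_a)$. It meets each added core an odd number of times, and $3a>m+a$, so it meets some added core exactly once. The exterior of that core, together with $J$, is homeomorphic to the pair $(S^1\times D^2,J)$, and $S$ meets this exterior in a meridional disk. Hence $|S\cap J|\geq m$, and $w(J_a)\geq m+a$.

Write $J$ as the closure of an $m$-strand tangle $T$, so that condition (1) says $V(T)\neq0$. The link $J_a$ is the closure of the tangle $T_a$ obtained by placing $a$ parallel strands beside $T$. Adding these strands to a minimal complex for $T$ gives a minimal complex for $T_a$, so $V(T_a)\cong V(T)$.

If $V(T)$ is nonzero, of width $W$, then $J_a$ is sharp whenever $m+a\geq2W$, by Theorem \ref{thm:main}(1). Thus (1) implies (2), and it is clear that (2) implies (3). If $V(T)=0$, then $\br{T_a}\in\I_{m+a}$, so $\beta_{J_a}(M)=O(M^{(m+a)/2-1})$ by Corollary \ref{cor:sharp}. Then $J_a$ is not sharp for any $a>m/2$. Thus (3) implies (1).
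\end{proof}

\subsection{Comparison with Floer homology}
Floer theory provides two topological criteria for $V(T)$ to be nonzero. Grigsby and Wehrli \cite{GW10} construct an Ozsv\'ath--Szab\'o-type spectral sequence from $V(T;\F_2)$, up to mirroring, to the sutured Floer homology of the double cover of $D^2\times I$ branched along $T$. By Juh\'asz \cite{Juh08}, its limit is nonzero if this sutured manifold is taut. Next, Xie \cite{Xie21} constructs a spectral sequence from $\AKh(J;\mathbb{C})$ to annular instanton homology which preserves the annular grading. By Xie and Zhang \cite{XZ}, the top nonzero grading of its limit is the minimum of $2g(S)+|S\cap J|$ over connected surfaces $S\subset S^1\times D^2$ bounded by a meridian. Nonvanishing over $\mathbb{C}$ implies nonvanishing over every field, by the universal coefficient theorem.

\begin{corollary}\label{cor:floer}
Let $J$ be the annular closure of an $m$-strand tangle $T$. Suppose either that $2g(S)+|S\cap J|\geq m$ for every surface $S$ as above, or that $\F$ has characteristic $2$ and the branched double cover of $T$ is taut.
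\begin{enumerate}
\item For all sufficiently large $a\equiv m\pmod2$, we have $\beta_{J_a}(M)\asymp M^{(m+a)/2}$.
\item Suppose also that $m=2n$, and that $T$ has a diagram whose annular closure is connected and becomes alternating after fewer than $n$ crossing changes. Then $J\subset S^1\times S^2$ is itself sharp, and $w(J)=2n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Either hypothesis gives $V(T)\neq0$, and hence $\wrap(J)=m$. Part (1) follows from Theorem \ref{thm:wrap} and its proof. Part (2) follows from Proposition \ref{prop:alt}(1) and Theorem \ref{thm:main}(1).
\end{proof}

Here a single nonzero Floer class forces growth of arbitrarily large degree. A direct comparison of ranks for the approximating links $\mathbb{L}_N$ cannot do this.

\begin{corollary}\label{cor:OS}
Let $\F=\F_2$, and let $T$ be an $(n,n)$-tangle whose closure $L$ is sharp with $w(L)=2n$. Then
\begin{align*}
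\dim\Kh(\mathbb{L}_N)\asymp N^n\qquad\text{and}\qquad\dim\HF(\Sigma(\mathbb{L}_N))=O(N^2),
\end{align*}
where $\Sigma$ denotes the branched double cover. If $n\geq3$, the proportion of the $E^2$-page which survives the Ozsv\'ath--Szab\'o spectral sequence of $\mathbb{L}_N$ therefore tends to zero.
\end{corollary}
\begin{proof}
The first estimate follows from Theorem \ref{thm:stable} and Corollary \ref{cor:support}. For the second, the twisting circle has even linking number with $\mathbb{L}_0$, so its preimage in $\Sigma(\mathbb{L}_0)$ has two components. With suitable orientations of the lifted meridians $\mu_i$ and longitudes $\lambda_i$, the manifold $\Sigma(\mathbb{L}_N)$ is the filling of their exterior along the slopes $\mu_i+N\lambda_i$. The slopes $\lambda_i$, $\mu_i+j\lambda_i$ and $\mu_i+(j+1)\lambda_i$ form a surgery triad. Applying the surgery exact triangle $N$ times on each component bounds the rank by $(N+1)^2$ times the largest rank among the four fillings with slopes in $\{\mu_i,\lambda_i\}$.
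\end{proof}

\begin{question}
Is every even link in $S^1\times S^2$ sharp?
\end{question}

\begin{question}
Is $L$ sharp whenever a sphere realizing $w(L)$ lifts to a Thurston norm minimizing surface in a branched double cover of $L$? This would be a version of Corollary \ref{cor:floer}(1) with no added cores.
\end{question}

\begin{thebibliography}{GOR13}
\bibitem[APS04]{APS04} M. Asaeda, J. Przytycki and A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004), 1177--1210.
\bibitem[BN05]{BN05} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005), 1443--1499.
\bibitem[BN07]{BN07} D. Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications 16 (2007), 243--255.
\bibitem[BS15]{BS15} J. Batson and C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015), 801--841.
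\bibitem[CK09]{CK09} A. Champanerkar and I. Kofman, \emph{Spanning trees and Khovanov homology}, Proc. Amer. Math. Soc. 137 (2009), 2157--2167.
\bibitem[Coh24]{Coh24} J. Cohen, \emph{An Ozsv\'ath--Szab\'o-type spectral sequence for links in $S^1\times S^2$}, arXiv:2403.09790.
\bibitem[DZ]{DZ} B. Daniels and M. Zhang, \emph{On the categorified wrapping number conjecture}, preprint.
\bibitem[GOR13]{GOR13} E. Gorsky, A. Oblomkov and J. Rasmussen, \emph{On stable Khovanov homology of torus knots}, Exp. Math. 22 (2013), 265--281.
\bibitem[GW10]{GW10} J. E. Grigsby and S. Wehrli, \emph{On the colored Jones polynomial, sutured Floer homology, and knot Floer homology}, Adv. Math. 223 (2010), 2114--2165.
\bibitem[Hog19]{Hog19} M. Hogancamp, \emph{A polynomial action on colored $\mathfrak{sl}_2$ link homology}, Quantum Topol. 10 (2019), 1--75.
\bibitem[HP95]{HP95} J. Hoste and J. Przytycki, \emph{The $(2,\infty)$-skein module of Whitehead manifolds}, J. Knot Theory Ramifications 4 (1995), 411--427.
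\bibitem[HS98]{HS98} M. Hopkins and J. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998), 1--49.
\bibitem[Juh08]{Juh08} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008), 299--350.
\bibitem[Kho02]{Kho02} M. Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. 2 (2002), 665--741.
\bibitem[LZ19]{LZ19} A. S. Levine and I. Zemke, \emph{Khovanov homology and ribbon concordances}, Bull. Lond. Math. Soc. 51 (2019), 1099--1103.
\bibitem[Mar23]{Mar23} G. Martin, \emph{Annular Khovanov homology and meridional disks}, J. Knot Theory Ramifications 32 (2023).
\bibitem[OS05]{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005), 1--33.
\bibitem[Ren26]{Ren26} Q. Ren, \emph{A counterexample to the wrapping number conjecture}, arXiv:2609.11084.
\bibitem[Roz10]{Roz10} L. Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.
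\bibitem[Roz14]{Roz14} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. 225 (2014), 305--326.
\bibitem[Weh08]{Weh08} S. Wehrli, \emph{A spanning tree model for Khovanov homology}, J. Knot Theory Ramifications 17 (2008), 1561--1574.
\bibitem[Wil21]{Wil21} M. Willis, \emph{Khovanov homology for links in $\#^r(S^2\times S^1)$}, Michigan Math. J. 70 (2021), 675--748.
\bibitem[Xie21]{Xie21} Y. Xie, \emph{Instantons and annular Khovanov homology}, Adv. Math. 388 (2021), 107864.
\bibitem[XZ]{XZ} Y. Xie and B. Zhang, \emph{Instanton Floer homology for sutured manifolds with tangles}, arXiv:1907.00547.
\end{thebibliography}
\end{document}
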